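# Universal Thermostat Independence to All Orders: Restoring the Boltzmann Factor with Exponential Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite, fluctuating reservoir gives a non-exponential statistical weight to a subsystem of energy $\omega$. Biró, Ván, Barnaföldi and Ürmössy cancelled the $\omega^2$ term of this deviation by deforming the entropy, $S\to K(S)$. We solve the same problem beyond all orders. For any fluctuating equation of state obeying a standard cumulant bound with size parameter $R$, we construct a strictly increasing $K$ whose weight differs from $e^{-\omega/T}$ by at most $7e^{-cR}$ at every energy, with an absolute constant $c>0$. For binomial and negative binomial gases at fixed occupancy, $R$ is proportional to the mean particle number. The second-order deformation leaves an error of order $R^{-2}$ in the negative binomial case. The exponential rate is optimal up to the value of $c$. For fluctuations of the energy scale we also determine all exact deformations. One function $K$ is exact over a range of entropies only if the temperature is constant or gamma distributed. The generalized Tsallis deformation $K_\lambda$ belongs to this exact class precisely when $\lambda\ge1$.

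**Keywords:** deformed entropy; finite reservoirs; fluctuations; cumulants; optimal truncation

## 1. Introduction

Two properties of a heat bath are known to produce the cut power law of Tsallis statistics [1]: a finite heat capacity [2] and a fluctuating temperature [3,4]. Biró, Ván, Barnaföldi and Ürmössy [5] combined them in the formula $q=1-1/C+\Delta\beta^2/\langle\beta\rangle^2$. Following the Universal Thermostat Independence principle [6,7], they then looked for a function $K(S)$ that brings the statistical weight back to an exponential. Their Additivity Restoration Condition (ARC), which also appears in [8], achieves this through second order in the subsystem energy.

To our knowledge the theory with fluctuations has remained at that order. Applications to hadron spectra use the second-order formula for $q$ [9]. Recent work absorbs the skewness term of an Edgeworth expansion into a $q$-logarithm [10], and recovers a gamma law for $\beta$ from a prescribed power law [11]. None of these controls the remainder of the deformed reservoir weight.

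Further Taylor coefficients of $K$ are easy to write down. It is harder to show that the resulting function is increasing, as an entropy must be, and that it improves the weight at finite energies. We address two questions:

i) How closely can an increasing $K(S)$ restore the exponential weight for a general fluctuating reservoir?

ii) For which fluctuations is the restoration exact?

The first is answered by eqs. (19) and (22): the best error is exponentially small in the size of the reservoir. The second is answered in Section 3.5 for fluctuations of the energy scale, with an arbitrary equation of state.

Several ideas are borrowed. Our hypothesis is the Statulevičius condition from the method of cumulants [12]. The induction on moment ratios follows Dobrushin's treatment of partition functions [13]. Conjugating the operator that annihilates the target function is familiar from analytic microlocal analysis [14], and optimal truncation from averaging theory [15]. Factorizations of the exponential law were studied by Bertoin and Yor [16], and our rigidity argument is related to the characterization of stable residual lifetimes [17].

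## 2. Fluctuating Reservoirs of Finite Size

As in [5], the reservoir entropy at the working point has a fixed value $S$, while the equation of state through that point fluctuates from event to event. Removing the energy $\omega$ lowers the entropy by the random amount
$$D(\omega)=S(E)-S(E-\omega).$$
This function is nondecreasing, with $D(0)=0$. We put $D=\infty$ when the reservoir is exhausted. The deformed weight of [5] is
$$w^K(\omega)=\big\langle H(D(\omega))\big\rangle,\qquad H(y)=e^{K(S-y)-K(S)},\qquad H(\infty)=0. \tag{1}$$

With $1/T=\langle\beta\rangle$, $1/C=-T^2\langle S''(E)\rangle$, $\lambda/C=\Delta\beta^2/\langle\beta\rangle^2$ and $C_\Delta=C+\lambda$, the ARC and its solution for constant parameters read
$$C_\Delta K''=K'-\lambda K'^2,\qquad K_\lambda(s)=\frac{C_\Delta}{\lambda}\ln\!\big(1-\lambda+\lambda e^{s/C_\Delta}\big). \tag{2}$$
The logarithm of a nonpositive number is read as $-\infty$. Until Section 3.5 we use energy units with $T=1$.

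### 2.1. How large is a fluctuating reservoir?

Let $\kappa_r(\omega)$ be the cumulants and $\mu_j(\omega)$ the moments of $X(\omega)=D(\omega)/\omega$. This variable is the inverse temperature averaged over the removed energy.

Consider first the ideal gas of [5], with $n$ particles and energy $E=N:=\langle n\rangle$. For $\omega<E$,
$$D(\omega)=-n\ln(1-\omega/N),\qquad X(\omega)=\frac nN\,\varphi(\omega/N),\qquad \varphi(z)=-\frac{\ln(1-z)}z .$$
For $|z|\le1/2$ one has $|\varphi-1|\le|z|$ and $|\varphi|\le3/2$.

The negative binomial (NBD), binomial and Poisson laws of $n$ have the cumulant generating functions
$$-(k+1)\ln[1-f(e^t-1)],\qquad k\ln[1+f(e^t-1)],\qquad N(e^t-1).$$
Here $N=(k+1)f$ in the first case and $N=kf$ in the second, and we set $f=0$ in the third. On $|t|\le t_0=1/[4(1+f)]$ we have $|e^t-1|\le1.2\,t_0$ and $f|e^t-1|\le0.3$, so all three functions are bounded by $2Nt_0$. Cauchy's estimate gives $|\kappa_r|\le3\,r!\,(2Nt_0/3)^{1-r}$ for $|\omega|\le N/2$. Hence, with
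$$R=\frac{N}{18(1+f)}, \tag{3}$$
the cumulants are holomorphic in $|\omega|<R$ and satisfy there
$$\boxed{\;|\kappa_1(\omega)-1|\le\frac{|\omega|}R,\qquad |\kappa_r(\omega)|\le r!\,R^{1-r}\quad(r\ge2).\;} \tag{4}$$

We say that a general reservoir **has size $R$** if its cumulants, defined for $0<\omega<R$, extend holomorphically to $|\omega|<R$ and obey (4). Nothing else will be assumed. The temperature, the heat capacity and all higher derivatives of the equation of state may fluctuate jointly. Two further examples are:

- **Additive fluctuations.** Let $X$ be the mean of $N$ independent random functions, each holomorphic and bounded by $b\ge1$ in $|\omega|<N$. Each cumulant generating function is bounded by $1$ on $|t|\le1/(3b)$. Thus $|\kappa_r|\le r!(3b)^rN^{1-r}$, and Schwarz's lemma gives $|\kappa_1-1|\le2b|\omega|/N$. The reservoir has size $N/(9b^2)$.
- **Gamma superstatistics.** Let $D=\beta\omega$, where $\beta$ is gamma distributed with mean $1$ and shape $R$. Then $\kappa_r=(r-1)!\,R^{1-r}$, so the reservoir has size $R$.

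## 3. Deformation of the Entropy to All Orders

Fix a reservoir of size $R\ge1600$ and put
$$\rho=\frac R{4000},\qquad a=20\rho=\frac R{200},\qquad M=\Big\lfloor\frac{5\rho}2\Big\rfloor .$$
We normalize $K'(S)=1$, so the target weight is $e^{-\omega}$. Any other slope $\gamma>0$ is covered by treating $\gamma D(\omega/\gamma)$, which has size $\min(1,\gamma)R$.

### 3.1. The hierarchy of restoration conditions

Insert $H(y)=\sum_jh_jy^j$ into (1) and require, as formal power series,
$$\sum_{j\ge0}h_j\,\omega^j\mu_j(\omega)=e^{-\omega}. \tag{5}$$
Writing $[\omega^d]$ for a Taylor coefficient, this is the recursion
$$\mu_j(0)\,h_j=\frac{(-1)^j}{j!}-\sum_{l<j}h_l\,[\omega^{j-l}]\mu_l(\omega). \tag{6}$$
Jensen's inequality gives $\mu_j(0)\ge1$, so there is exactly one solution. It begins with $h_0=1$ and $h_1=-1$.

For $j=2$ we use $\mu_2(0)=1+\lambda/C$, $\mu_1'(0)=1/(2C)$ and $2h_2=K''+1$. This gives $C_\Delta K''=1-\lambda$, which is the ARC at the working point.

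Define the formal slope of the deformed entropy by
$$g(y)=-\frac{H'(y)}{H(y)}=\sum_{i\ge0}g_iy^i,\qquad g_0=1 .$$
For $1\le m\le M$, the **deformation of order $m$** is defined, up to an additive constant, by
$$K_{[m]}'(S-y)=\sum_{i=0}^{m-1}g_i\,\big(\min\{y,\rho\}\big)^i,\qquad y\ge0. \tag{7}$$
We continue it with slope $1$ above $S$, and denote the corresponding functions in (1) by $H_m$ and $w_m$. Order $1$ is the undeformed entropy, and order $2$ satisfies the ARC at the working point.

### 3.2. Why is the deformed entropy increasing?

We bound the coefficients $g_i$ in three steps.

**Ratios of moments.** Put $c_r=\kappa_r/r!$ and $(z)_r=z(z-1)\cdots(z-r+1)$. Differentiating the formal identity $\sum_j\mu_jt^j/j!=\exp\sum_rc_rt^r$ in $t$ and in $\omega$ gives
$$\mu_{j+1}=\sum_{r=0}^j(r+1)c_{r+1}(j)_r\,\mu_{j-r},\qquad \mu_j'=\sum_{r=1}^jc_r'\,(j)_r\,\mu_{j-r}. \tag{8}$$

We use (8) to continue the ratio $\mu_{j+1}/\mu_j$ to complex $j$. For $|\omega|<a$ and $0\le\nu\le M$, define recursively on $|z|<3a-\nu$
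$$Q_\nu(z)=\kappa_1+\sum_{r=1}^{\nu}\frac{(r+1)c_{r+1}(z)_r}{\prod_{i=1}^rQ_{\nu-i}(z-i)} . \tag{9}$$
Every shifted argument lies in the required disc, and $|(z)_r|\le(3a)^r$. Suppose that the earlier functions lie within $1/20$ of $1$. Their moduli then exceed $3/4$, and (4) gives
$$|Q_\nu-1|\le\frac aR+\sum_{r\ge1}(r+1)\Big(\frac{4a}R\Big)^r=\frac1{200}+\Big(\frac{50}{49}\Big)^2-1<\frac1{20}.$$
By induction, all $Q_\nu$ are holomorphic in $(z,\omega)$ and obey this bound.

A second induction on $\nu$ shows that $\mu_{j+1}=Q_\nu(j)\mu_j\ne0$ for integers $0\le j\le\nu$. Indeed, the terms of (9) with $r>j$ vanish. In the other terms the denominator telescopes to $\mu_j/\mu_{j-r}$, so (9) reduces to the first identity in (8).

Now set
$$Q=Q_M,\qquad L(z)=\sum_{r=1}^M\frac{c_r'\,(z)_r}{\prod_{i=1}^rQ_{M-i}(z-i)} .$$
Cauchy's estimate, applied to $\kappa_1-1$ when $r=1$, gives $|c_r'|\le R^{1-r}/(R-a)$. Hence $|L|\le\frac{200}{199}\cdot\frac1{49}$. In summary,
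$$|Q-1|\le\tfrac1{20},\qquad |L|\le\tfrac1{20}\qquad\text{for }|z|<2a,\ |\omega|<a. \tag{10}$$
For integers $0\le j\le M$, using also the second identity in (8),
$$Q(j)=\frac{\mu_{j+1}}{\mu_j},\qquad L(j)=\frac{\mu_j'}{\mu_j},\qquad |\mu_{j+1}|\le1.05^{\,j+1}. \tag{11}$$

**An equation involving only these ratios.** The operator $\omega(\partial_\omega+1)$ annihilates the right side of (5), so
$$\sum_lh_l\,\omega^l\big[(l+\omega)\mu_l+\omega\mu_l'\big]=0 .$$
For $1\le j\le M$, divide by $\mu_j(\omega)$ and take the coefficient of $\omega^j$. By (11), the result is
$$jh_j+\sum_{d=1}^jA_d(j-d)\,h_{j-d}=0,\qquad A_d(z)=[\omega^d]\,\frac{z+\omega+\omega L(z)}{\prod_{i=0}^{d-1}Q(z+i)} . \tag{12}$$
The division is the essential step. The moments themselves can be exponentially large in $j$, whereas $A_d$ contains only $d$ ratios, each close to $1$.

For $d\le M$, the function $A_d$ is holomorphic on $|z|<a$. The numerator in (12) is bounded by $41\rho$ there. For $d=1$, the fraction differs from $z+\omega$ by $[(z+\omega)(1-Q)+\omega L]/Q$, which is at most $3a/19$ in modulus. Cauchy's estimate in $\omega$ therefore gives
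$$|A_1-1|\le\frac3{19},\qquad |A_d|\le\frac{41\rho}{(19\rho)^d}. \tag{13}$$

**The logarithmic derivative.** Let $\theta=y\,\partial_y$. Multiplying (12) by $y^{j-1}$ and summing gives
$$gH\equiv\sum_{d=1}^My^{d-1}A_d(\theta)H\pmod{y^M}.$$
For $\nu\le M-1$, work with polynomials modulo $y^{\nu+1}$, with the submultiplicative norm $\|\sum u_iy^i\|=\sum|u_i|\rho^i$. On this space $\|\theta\|\le\nu<a$, so $A_d(\theta)$ is given by its convergent power series. Conjugation by $H$ turns $\theta$ into
$$\Theta=H^{-1}\theta H=\theta-yg .$$
Thus
$$g=\sum_{d=1}^My^{d-1}A_d(\Theta)\,1 . \tag{14}$$

Modulo $y^{\nu+1}$, multiplication by $yg$ involves only $g_0,\dots,g_{\nu-1}$. Assume inductively that $\sum_{i=1}^{\nu-1}|g_i|\rho^i\le1/2$. Then
$$\|\Theta\|\le M+\tfrac32\rho\le4\rho=a/5 .$$
It follows that $\|\phi(\Theta)\|\le\frac54\sup|\phi|$ for every bounded holomorphic $\phi$ on $|z|<a$. Equations (13) and (14) give
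$$\sum_{i=1}^\nu|g_i|\rho^i=\|g-1\|\le\frac54\Big(\frac3{19}+41\sum_{d\ge2}19^{-d}\Big)=\frac{25}{72}<\frac12 .$$
This closes the induction. We have proved
$$\sum_{i=1}^{M-1}|g_i|\rho^i\le\frac12,\qquad\text{hence}\qquad \frac12\le K_{[m]}'\le\frac32\quad(1\le m\le M). \tag{15}$$
In particular, every $K_{[m]}$ is strictly increasing and $H_m(y)\le e^{-y/2}$.

### 3.3. The remainder at finite energy

We now compare the formal identity (5) with the actual average (1). Let $P(y)=\sum_{j\le M}h_jy^j$.

On $[0,\rho]$, the function $H_M$ agrees with an entire function whose Taylor polynomial of degree $M$ is $P$. By (15), this function is bounded by $e^{3\rho/2}$ on $|y|\le\rho$. Its $j$-th coefficient is therefore at most $e^{3\rho/2}\rho^{-j}$ in modulus. It follows that
$$|H_M(y)-P(y)|\le3e^{3\rho/2}(2y/\rho)^{M+1}\qquad\text{for all }y\ge0. \tag{16}$$
For $y\le\rho/2$, this is obtained by summing the Taylor tail. For $y>\rho/2$, use $H_M\le1$ and $|P(y)|\le e^{3\rho/2}\sum_{j\le M}2^{-j}(2y/\rho)^j$.

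By (11), $\langle D(\omega)^{M+1}\rangle\le(1.05\,\omega)^{M+1}$ for $0\le\omega<a$. Averaging (16) gives
$$\Big|w_M(\omega)-\sum_{j\le M}h_j\omega^j\mu_j(\omega)\Big|\le3e^{3\rho/2}(2.1\,\omega/\rho)^{M+1}. \tag{17}$$

Next, the holomorphic function $\sum_{j\le M}h_j\omega^j\mu_j(\omega)-e^{-\omega}$ vanishes to order $M+1$ at the origin, by (5). On $|\omega|=\rho/2.1$ it is bounded by
$$e^{3\rho/2}\sum_j2^{-j}+e^{\rho/2.1}\le3e^{3\rho/2}.$$
By Schwarz's lemma it obeys the same bound as (17) inside that circle. Since $M+1>5\rho/2$ and $\frac32+\frac52\ln0.42<-\frac35$, we obtain
$$|w_M(\omega)-e^{-\omega}|\le6e^{3\rho/2}(0.42)^{M+1}\le6e^{-3\rho/5}\qquad(0\le\omega\le\rho/5). \tag{18}$$
Both $w_M$ and $e^{-\omega}$ are nonnegative and nonincreasing. For $\omega\ge\rho/5$, both therefore lie in $[0,7e^{-\rho/5}]$.

For the lower orders, (7) and (15) give
$$|\ln H_M(y)-\ln H_m(y)|\le\frac{y^{m+1}}{2(m+1)\rho^m}.$$
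Both $H_M$ and $H_m$ are at most $e^{-y/2}$, and $y^{m+1}e^{-y/2}\le2^{m+1}(m+1)!$. Hence $|H_M-H_m|\le m!\,(2/\rho)^m$ everywhere, and the same bound holds after averaging. This proves our main result.

**Theorem 1.** *For every reservoir of size $R\ge1600$, the deformations (7) have slope between $1/2$ and $3/2$. The deformation of order $M=\lfloor R/1600\rfloor$ satisfies*
$$\boxed{\;\sup_{\omega\ge0}\big|w_M(\omega)-e^{-\omega}\big|\le7e^{-\rho/5},\qquad \rho=R/4000 .\;} \tag{19}$$
*At every lower order $m$,*
$$\sup_{\omega\ge0}\big|w_m(\omega)-e^{-\omega}\big|\le m!\,(2/\rho)^m+7e^{-\rho/5}. \tag{20}$$

Three consequences follow.

- At fixed order $m$ the uniform error is $O(R^{-m})$.
- By (18), the *relative* error of $w_M$ is at most $6e^{-2\rho/5}$ for $\omega\le\rho/5$. For the gases (3) at fixed $f$, this range is a fixed fraction of the total energy.
- The product rule that motivated the ARC holds with exponential accuracy: $|w_M(\omega_1+\omega_2)-w_M(\omega_1)w_M(\omega_2)|\le21e^{-\rho/5}$ for all $\omega_1,\omega_2\ge0$.

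### 3.4. Comparison with second order, and the limit of accuracy

For the ideal gas the hierarchy has a closed solution. With $u=-\ln(1-\omega/N)$ we have $D=nu$ and $e^{-\omega}=\langle e^{-nu}\rangle_\Pi$, where $\Pi$ is the Poisson law of mean $N$. Comparing powers of $u$ in (5) gives
$$h_j=\frac{(-1)^j}{j!}\,b_j,\qquad b_j=\frac{\langle n^j\rangle_\Pi}{\langle n^j\rangle}.$$

Take the NBD with fixed $f>0$, so that $C=N$ and $\lambda=1+f$. Its first three cumulants are $N$, $N\lambda$ and $N\lambda(2\lambda-1)$. Therefore
$$K_{[3]}'''(S^-)=b_3-3b_2+2=\frac{(1-\lambda)(1-4\lambda)}{N^2}+O(N^{-3}).$$
The solution of the ARC with the same normalization is $K_\lambda(s-S)$. It has the same first two derivatives at $S$, but its third derivative is $(1-\lambda)(1-2\lambda)/C_\Delta^2$.

Let $H^\lambda$ be its function in (1). For $0\le y\le\eta N$, with $\eta>0$ small and depending only on $f$, Taylor's theorem gives
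$$\ln H^\lambda-\ln H_3=\frac{\lambda(\lambda-1)}{3N^2}\,y^3+O\Big(\frac{y^3+y^4}{N^3}\Big).$$
Both $H^\lambda$ and $H_3$ are at most $e^{-y/2}$ for all $y\ge0$. Hence $N^2(H^\lambda-H_3)$ is uniformly bounded, and it converges locally uniformly to $\lambda(\lambda-1)y^3e^{-y}/3$. Since $D(\omega)\to\omega$ in probability, (20) with $m=3$ yields
$$\lim_{N\to\infty}N^2\big[w^{K_\lambda}(\omega)-e^{-\omega}\big]=\tfrac13f(1+f)\,\omega^3e^{-\omega}. \tag{21}$$
The deformation of [5] thus leaves an error of order $N^{-2}$ in its own principal example.

No deformation removes the error entirely. In the NBD gas, the events with $n=0$ give $w^K(\omega)\ge(1+f)^{-k-1}$ for every $K$ and every $\omega<N$. Letting $\omega\to N$, the uniform error is at least
$$(1+f)^{-N/f}-e^{-N}.$$
The first term dominates at fixed $f$, so the best error for this gas is $e^{-\Theta(N)}$.

An exponential lower bound also holds without empty events, and with a freely chosen temperature. For gamma superstatistics of size $R$,
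$$\omega^Rw^K(\omega)=\frac{R^R}{\Gamma(R)}\int_0^\infty H(y)\,y^{R-1}e^{-Ry/\omega}\,dy$$
is nondecreasing in $\omega$, for any measurable $K$. Let $\delta=\sup_\omega|w^K(\omega)-e^{-\omega/\tau}|$ with any $\tau>0$. Comparing $\omega=R\tau$ with $\omega=2R\tau$ gives
$$e^{-2R}+\delta\ge2^{-R}(e^{-R}-\delta).$$
Thus $2\delta\ge e^{-2R}[(e/2)^R-1]$, and for $R\ge4$
$$\boxed{\;\inf_{K,\;\tau>0}\ \sup_{\omega\ge0}\big|w^K(\omega)-e^{-\omega/\tau}\big|\ge e^{-2R}.\;} \tag{22}$$
The rate in Theorem 1 is therefore optimal, apart from the constant in the exponent.

### 3.5. Classification of exact deformations

We now drop the size condition and the normalization of $K$. Consider equations of state
$$E(s)=\varepsilon\,U(s)+\text{const}.$$
Here $U:\mathbb R\to\mathbb R$ is any continuous, strictly increasing function, with $U_0=\inf U\ge-\infty$. The factor $\varepsilon>0$ is random, and its law does not depend on the working point. For smooth $U$, the temperature $\varepsilon U'(S)$ is proportional to $\varepsilon$, and the heat capacity may vary with $S$.

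Let $K$ be nondecreasing and left-continuous, with the value $-\infty$ allowed. We call it **exact at $S$** if $K(S)$ is finite and $w^K(\omega)=e^{-\omega/\tau}$ for all $\omega\ge0$, with some $\tau>0$.

**One working point.** Define $\Phi(U(s))=e^{K(s)}$, put $\Phi=0$ on $(-\infty,U_0]$, and write $u=U(S)$. The function $y\mapsto\Phi(u-y)/\Phi(u)$ is the survival function of a variable $Y\in(0,\infty]$. Taking $Y$ independent of $\varepsilon$, eq. (1) becomes
$$w^K(\omega)=\frac{\langle\Phi(u-\omega/\varepsilon)\rangle}{\Phi(u)}=\Pr(\varepsilon Y>\omega).$$
Exactness therefore means that $\varepsilon Y_0$ is a unit exponential variable, where $Y_0=Y/\tau$. Equivalently, $Y_0$ is finite and
$$\langle\varepsilon^{it}\rangle\,\langle Y_0^{it}\rangle=\Gamma(1+it)\qquad(t\in\mathbb R). \tag{23}$$
The gamma function has no zeros, so (23) determines the law of $Y_0$.

Thus an exact deformation with temperature $\tau$ exists if and only if (23) has a solution with $0<\tau Y_0\le U(S)-U_0$. Below $S$ it is unique up to an additive constant:
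$$K(s)-K(S)=\ln\Pr\big(\tau Y_0>U(S)-U(s)\big). \tag{24}$$

**A range of working points.** Suppose that one $K$ is strictly increasing and exact throughout an open interval, with temperatures $\tau(u)$. Uniqueness gives
$$\Phi(u-y)=\Phi(u)\Pr\big(\tau(u)Y_0>y\big)$$
with the same $Y_0$ at every point. All moments of $\varepsilon$ and $Y_0$ are finite, because $\langle\varepsilon^j\rangle\langle Y_0^j\rangle=j!$.

Let $\Psi_0=\Phi$ and $\Psi_{j+1}(u)=\int_{-\infty}^u\Psi_j$. On the interval,
$$\Psi_j(u)=\int_0^\infty\frac{y^{j-1}}{(j-1)!}\,\Phi(u-y)\,dy=\frac{\Phi(u)\,\tau(u)^j}{\langle\varepsilon^j\rangle}\qquad(j\ge1).$$
The functions $\Psi_2$ and $\Psi_3$ are continuously differentiable. So are $\tau\propto\Psi_3/\Psi_2$ and $\Phi\propto\Psi_2/\tau^2$. The relation $\Psi_{j+1}'=\Psi_j$ now reads
$$\frac{\langle\varepsilon^{j+1}\rangle}{\langle\varepsilon^j\rangle}=\tau\frac{\Phi'}\Phi+(j+1)\tau',\qquad j\ge0. \tag{25}$$

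The cases $j=0,1$ show that $\alpha=\tau\Phi'/\Phi$ and $b=\tau'$ are constants. Strict monotonicity gives $\alpha>0$, and positivity of (25) for all $j$ gives $b\ge0$. There are two cases.

If $b=0$, then $\varepsilon$ has zero variance. The variable $Y_0$ is exponential and hence unbounded, which requires $U_0=-\infty$. By (24), $K$ is affine in $U$.

If $b>0$, put $p=\alpha/b$. Then $\langle\varepsilon^j\rangle=b^j(p+1)\cdots(p+j)$, and these moments determine the gamma law of shape $p+1$ and scale $b$. Equation (23) gives
$$\langle(bY_0)^{it}\rangle=\frac{\Gamma(1+it)\,\Gamma(p+1)}{\Gamma(p+1+it)},\qquad\text{that is,}\qquad \Pr(bY_0>y)=(1-y)_+^p .$$
Now (24) determines $K$ in terms of the constant $U_*=u-\tau/b$. The support condition on $Y_0$ becomes $U_*\ge U_0$.

Conversely, both pairs $(\varepsilon,Y_0)$ satisfy (23), and the resulting $K$ has the form (24) at every point where it is finite. We have proved:

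**Theorem 2.** *A strictly increasing deformation is exact throughout an open interval of working points if and only if, on and below that interval, one of the following holds.*

1. *The factor $\varepsilon$ is constant, $U_0=-\infty$, and $K$ is an increasing affine function of $U$.*
2. *The factor $\varepsilon$ is gamma distributed with shape $p+1>1$, and*
$$\boxed{\;K(s)=p\ln\big(U(s)-U_*\big)+\text{const},\qquad U_*\ge U_0,\;} \tag{26}$$
*with $U>U_*$ on the interval.*

This identifies when the formulas of [5] are exact.

- **Constant heat capacity.** Take $U(s)=C_\Delta(e^{s/C_\Delta}-1)$. The conditions $K(0)=0$ and $K'(0)=1$ force $U_*=-p$, so (26) is $K_\lambda$ with $\lambda=C_\Delta/p$. For $p>1$ the gamma law gives $\Delta\beta^2/\langle\beta\rangle^2=1/(p-1)=\lambda/C$, so the parameters have their original meaning. The condition $U_*\ge U_0=-C_\Delta$ is $\lambda\ge1$. Within this class, $K_\lambda$ is exact over a range of entropies if and only if $\lambda\ge1$ and the temperature is gamma distributed with shape $1+C_\Delta/\lambda$.
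- **Infinite heat capacity.** For $U(s)=s$, the deformation $p\ln(1+s/p)$ is exact for every $p>0$, with temperature shape $p+1$. The function $\ln(1+S)$ of [5,8] corresponds to shape $2$. For $p\le1$ the variance of $\beta$ is infinite, so the expansion behind the ARC does not exist, but (26) remains exact.
- **Lognormal temperature.** Here $|\langle\varepsilon^{it}\rangle|$ has Gaussian decay, while $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$. Equation (23) has no solution, so no deformation is exact even at one working point.

## 4. Conclusion and Outlook

The ARC is the first nontrivial member of the hierarchy (6). Under the cumulant condition (4), this hierarchy can be followed to an order proportional to the reservoir size while the deformed entropy stays increasing. The Boltzmann factor is then restored at all energies with an exponentially small error, and in general no deformation can improve on that rate. For fluctuations of the energy scale, exact restoration at one point is a factorization of the exponential law. Exact restoration over a range singles out a constant or gamma-distributed temperature.

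These results have limits. We kept the assumption of [5] that the entropy at the working point does not fluctuate. The deformation in Theorem 1 generally depends on that working point. Our statements concern the weight (1), and they do not assert additivity of the trace formula $\sum_ip_iK(-\ln p_i)$. The numerical constants were chosen to keep the proofs short. They establish the dependence on size, but give no useful bound at the multiplicities of proton–proton collisions.

The best worst-case error among reservoirs of size $R$ lies between $e^{-2R}$ and $7e^{-R/20000}$. Finding the true exponent remains open, as does the classification of exact deformations when the shape of the equation of state also fluctuates.
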